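\documentclass[preprint,11pt]{elsarticle}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\Cfat}{{\mathbb C}}
\newcommand{\fatg}{{\rm{I}}\!\Gamma}
\newcommand{\tr}{{\rm tr}\,}
\biboptions{sort&compress}

\begin{document}
\begin{frontmatter}

\title{Schwinger mechanism for gluons: two-loop correction\\
and ultraviolet form of the lattice signal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The lattice evidence for a Schwinger mechanism in quantum chromodynamics is a
negative displacement, $\Cfat(r^2)$, of the three-gluon Ward identity. One element
of its extraction comes from a truncated Dyson-Schwinger equation that is exact only
at one loop. We calculate the complete two-loop error of that procedure in closed
form. The error has the sign of the signal, is present without any Schwinger
mechanism, and decays only logarithmically. When it is subtracted on the perturbative
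domain, the published statistical test still excludes $\Cfat\equiv0$. We then obtain
the ultraviolet form of the true displacement function from the operator product
expansion, with no Dyson-Schwinger truncation. In the SU(3) gauge sector,
$r^2\Cfat(r^2)$ is a sum of four powers of $\ln r^2$, with exponents $0.280$,
$0.135$, $0.035$, $-0.200$, and the leading term fixes the ghost displacement in
terms of that of the gluon.
\end{abstract}

\begin{keyword}
Dyson-Schwinger equations \sep gluons \sep operator product expansion \sep
Schwinger mechanism \sep Slavnov-Taylor identities
\end{keyword}
\end{frontmatter}

\section{Introduction}

In 1962, Schwinger observed that a gauge boson becomes massive if its vacuum
polarisation has a pole at zero momentum \cite{Schwinger}. A decade later it was
understood that massless bound states can supply such a pole in four dimensions
\cite{JJ}, and the idea was then applied to the gluons of quantum chromodynamics
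(QCD) \cite{Cornwall}. Its modern form is reviewed in Ref.\,\cite{Review}. Recent
developments include a nonlinear bound-state equation \cite{Fredholm} and a
formulation in terms of BRST quartets \cite{Comitini}.

The mechanism can be tested because the pole displaces the Ward identity of the
three-gluon vertex by a function $\Cfat(r^2)$ \cite{Smoking}. Aguilar \emph{et al}.\
\cite{Source} extracted this function from quenched lattice data and found it to be
negative, with $\chi^2=2\,630$ for 515 points against the hypothesis
$\Cfat\equiv0$. Theirs is the determination quoted in later reviews
\cite{Review,Particles}, and the method has been extended to quarks \cite{Quark}.

The extraction needs one function, ${\cal W}(r^2)$, that was not measured. It was
computed from a Dyson-Schwinger equation (DSE) with two approximations: a diagram
containing a ghost-gluon four-point function was dropped; and the three-gluon vertex
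was replaced by its planar-degenerate form \cite{Planar}. The first was justified by
the small effect of that diagram on the ghost-gluon vertex \cite{Huber}. That vertex,
however, is a different projection of the ghost-gluon kernel from ${\cal W}$. Any
error in ${\cal W}$ appears as a displacement, so the error should be calculated.

Herein, we improve the determination in two ways. First, we calculate the combined
error of both approximations at the order where it begins, thereby raising the
accuracy of the extraction from one loop to two [Eq.\,\eqref{Corrected}]. Second, we
derive the large-momentum form that a true displacement must have
[Eq.\,\eqref{Tail}]. Both calculations are analytic; no new lattice data are used.

The first relies on the known two-loop propagators and soft-gluon vertex
\cite{DOT98,CR}; what is new is the two-loop value of the truncated equation. The
second follows the reasoning of Lane and Politzer for the quark mass function
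\cite{Lane}. Its closest precursor is the operator product expansion (OPE) of the
soft-gluon vertex by De Soto and Rodr\'iguez-Quintero \cite{DSRQ}, who reduced the
operators to a single one by vacuum factorisation. That approximation gives
$\Cfat=0$, so we must solve the full mixing problem.

\section{$\Cfat(r^2)$: two limits of one vertex}

We use Landau gauge and Euclidean metric, with
$P^q_{\mu\nu}=\delta_{\mu\nu}-q_\mu q_\nu/q^2$. Unless stated otherwise, the gauge
group is SU(3) and quarks are omitted. The gluon and ghost propagators are
$\Delta(r^2)=Z(r^2)/r^2$ and $F(r^2)/r^2$. As in Ref.\,\cite{Source}, we assume that
the Slavnov-Taylor identities (STIs) hold, that $\Delta(0)$ and $F(0)$ are finite and
nonzero, and that massless poles in vertices are simple and longitudinally coupled.

The soft limit of the three-gluon vertex then has two form factors:
\begin{equation}
P^r_{\mu\mu'}P^p_{\nu\nu'}\,\fatg_{\alpha\mu'\nu'}(q,r,p)
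\;\stackrel{q\to0}{\longrightarrow}\;
2P^r_{\mu\nu}\,r_\beta\Big[L_{sg}(r^2)P^q_{\alpha\beta}
+L_\parallel(r^2)\frac{q_\alpha q_\beta}{q^2}\Big].
\label{TwoLimits}
\end{equation}
The lattice measures $L_{sg}$ and the STI fixes $L_\parallel$. The displacement
function extracted in Refs.\,\cite{Smoking,Source} is their difference,
\begin{equation}
\Cfat=L_{sg}-L_\parallel
=L_{sg}-F(0)\Big[\frac{{\cal W}}{r^2}\Delta^{-1}
+\tilde Z_1\frac{d\Delta^{-1}}{dr^2}\Big],
\label{Cdef}
\end{equation}
where $\tilde Z_1$ is the finite ghost-gluon renormalisation constant \cite{Taylor}
and ${\cal W}$ is the transverse soft-ghost derivative of the ghost-gluon kernel.

It is convenient to introduce the renormalisation group invariants
\begin{equation}
\lambda=\frac{3g^2\tilde Z_1^2ZF^2}{16\pi^2}=\frac{3\alpha_T}{4\pi}\,,\qquad
\ell=\frac{ZL_{sg}}{\tilde Z_1F}\,,\qquad
\gamma=\frac{d\ln Z}{d\ln r^2}\,,
\end{equation}
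all evaluated at $r^2$, with $\alpha_T$ the Taylor coupling. Equation~\eqref{Cdef}
becomes
\begin{equation}
\frac{Z\,\Cfat}{\tilde Z_1F(0)}
=\gamma-1-\Big[\frac{\cal W}{\tilde Z_1}-\ell\,\frac{F(r^2)}{F(0)}\Big].
\label{Cinv}
\end{equation}

We need the following published results \cite{DOT98,CR}. With
$h=\alpha_{\overline{\rm MS}}(r^2)/4\pi$,
\begin{subequations}
\label{Known}
\begin{align}
\lambda/3&=h+\tfrac{169}{12}h^2+\big(\tfrac{76063}{144}-\tfrac{351}{8}\zeta_3\big)h^3,\\
\ell^2\lambda/3&=h+\tfrac{70}{3}h^2+\big(\tfrac{516217}{576}-\tfrac{153}{4}\zeta_3\big)h^3,\\
F_{\overline{\rm MS}}\big|_{\mu^2=r^2}&=1+3h+9\big(\tfrac{1943}{192}-\tfrac{15}{16}\zeta_3\big)h^2,\\
\gamma&=-\tfrac{13}{2}h-\tfrac{3727}{24}h^2 .
\end{align}
\end{subequations}
The first two lines are Eqs.\,(37) and (48) of Ref.\,\cite{CR}. Eliminating $h$ gives,
up to ${\cal O}(\lambda^3)$,
\begin{equation}
\ell=1+\tfrac{37}{24}\lambda+\big(\tfrac{153}{32}+\tfrac{5}{16}\zeta_3\big)\lambda^2,
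\qquad
\gamma=-\tfrac{13}{6}\lambda-\tfrac{85}{12}\lambda^2 .
\label{ellgamma}
\end{equation}

\section{Dyson-Schwinger estimate of ${\cal W}(r^2)$ at two loops}

Let $\widehat{\cal W}$ be the estimate of Ref.\,\cite{Source}, evaluated with the
\emph{exact} propagators, ghost-gluon vertex and $L_{sg}$. Let $\widehat\Cfat$ be the
result of using it in Eq.\,\eqref{Cdef}. Then $\widehat\Cfat-\Cfat$ is the error that
remains even with perfect input.

Since Eq.\,\eqref{Cinv} contains only invariants, we may set $r^2=1$ and
$\tilde Z_1=Z(1)=F(1)=1$ in this section and the next. For a loop momentum $t$, write
$k=t-r$, $\int_t=\int d^4t/\pi^2$, and
\begin{equation}
T=t^2,\quad K=k^2,\quad \tau=r\cdot t,\quad \nu=t\cdot k,\quad
G=T-\tau^2,\quad s^2=\tfrac12(1+T+K).
\end{equation}
The two diagrams retained in Ref.\,\cite{Source} then read\footnote{All dressing
functions are positive in our conventions. The signs in Eq.\,\eqref{What} are confirmed
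below by the one-loop STI.}
\begin{subequations}
\label{What}
\begin{align}
\widehat{\cal W}&=-\lambda\int_t Z(T)F(T)B(T)
\big[\omega_2\,Z(K)L_{sg}(s^2)-\omega_1\,F(K)B(T,K)\big],\\
\omega_1&=\frac{G\tau}{6T^3K}\,,\qquad
\omega_2=\frac{G}{T^3K}-\frac{G\tau\nu}{3T^3K^2}\,.
\end{align}
\end{subequations}
Here $B(T,K)$ is the transverse ghost-gluon form factor ($B_1$ in
Ref.\,\cite{Source}) for ghost momenta $t$, $k$ and gluon momentum $r$, and
$B(T)=B_1(t,0,-t)$ is its soft-ghost limit.

Equation~\eqref{What} cannot be expanded directly because small $t$ contributes at
leading power. That region is controlled by the exact ghost DSE at zero momentum,
$1/F(0)=Z_c-\lambda\int_t(G/T^3)Z(T)F(T)B(T)$, where $Z_c$ is the ghost
renormalisation constant. Defining
\begin{equation}
\omega_0=\theta(1-T)\frac{G}{T^3}\,,\qquad
{\cal U}=\frac1{F(0)}+\lambda\int_t\omega_0\,Z(T)F(T)B(T)\,,
\end{equation}
one has the identity
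\begin{equation}
\widehat{\cal W}-\frac{\ell}{F(0)}=-\ell\,{\cal U}
-\lambda\int_t Z(T)F(T)B(T)
\big[\omega_2Z(K)L_{sg}(s^2)-\ell\,\omega_0-\omega_1F(K)B(T,K)\big].
\label{Subtracted}
\end{equation}
By the ghost DSE, ${\cal U}$ involves only $T>1$. The bracket is
${\cal O}(|t|^{-3})$ as $t\to0$ and ${\cal O}(|k|^{-1})$ as $k\to0$, so soft lines
yield only power corrections. The right-hand side therefore has an expansion in
$\lambda$, whatever the value of $F(0)$.

At two loops the integral needs the one-loop dressings
\begin{subequations}
\label{Dress}
\begin{align}
Z(T)F(T)B(T)&=1+\lambda\big(\tfrac{11}{8}-\tfrac{35}{12}\ln T\big),\\
Z(K)L_{sg}(s^2)&=\ell\,\big[1+\lambda\big(\tfrac{17}{12}\ln s^2-\tfrac{13}{6}\ln K\big)\big],\\
F(K)B(T,K)&=1+\lambda\big(b-\tfrac34\ln K\big).
\end{align}
\end{subequations}

The one-loop ghost-gluon vertex is known \cite{DOT96}, but we need a compact form of
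$b$. Put $v=u-r$, $l=t-u$, $z=t\cdot P^r\!\cdot u$, and
$[\![X]\!]=\int_uX/(l^2u^2v^2)$. The Feynman rules give
\begin{equation}
Gb=\Big[\!\!\Big[\frac z2\,t\cdot P^l\!\cdot k\Big]\!\!\Big]
+\Big[\!\!\Big[z\Big(l^2-\frac{(l\cdot u)(l\cdot v)(u\cdot v)}{u^2v^2}\Big)\Big]\!\!\Big]
+\Big[\!\!\Big[(G-z)\Big(\frac{(l\cdot v)(r\cdot v)}{v^2}
-\frac{(l\cdot u)(r\cdot u)}{u^2}\Big)\Big]\!\!\Big],
\label{bIntegral}
\end{equation}
where the first term is the graph with two ghost lines and the others come from the
graph with a three-gluon vertex. Define
\begin{equation}
\varphi=[\![1]\!],\qquad
\psi=\frac{[\![z]\!]}{G}=\frac{\nu\varphi-E}{2G}\,,\qquad
E=\tau\ln T+(1-\tau)\ln K .
\end{equation}
Cancelling numerators against denominators in $d=4-2\epsilon$ dimensions leaves
these, two-point integrals, and
\begin{gather}
[\![z/l^2]\!]=\frac{G}{TK}\Big(\!-\frac1\epsilon+\tfrac12\ln TK-\tfrac12\varphi-\nu\psi\Big),
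\qquad [\![z/(u^2v^2)]\!]=\frac{G}{TK}\,,\nonumber\\
[\![z/u^2]\!]=\frac GT\Big(\tfrac12\ln\frac TK+\tfrac12\varphi-\tau\psi\Big),
\end{gather}
with $[\![z/v^2]\!]$ obtained by $T\leftrightarrow K$. The three terms of
Eq.\,\eqref{bIntegral}, divided by $G$, are then
\[
\tfrac18(3\nu-1)\psi+\tfrac1{16}\varphi,\qquad
\tfrac14+\tfrac18(3+\nu)\psi-\tfrac3{16}\varphi,\qquad
\tfrac12+\tfrac14\ln TK+\tfrac12(1-\nu)(\varphi-\psi);
\]
hence,
\begin{equation}
b=\tfrac34+\tfrac14\ln TK+\big(\nu-\tfrac14\big)\psi+\big(\tfrac38-\tfrac12\nu\big)\varphi .
\label{bresult}
\end{equation}
The logarithms cancel in the soft-ghost and soft-gluon limits, leaving the known
values $11/8$ and $3/4$.

It remains to find ${\cal U}$. With $\lambda_0$ the bare coupling in
$\overline{\rm MS}$ normalisation, integration over $T>1$ in $d$ dimensions yields
\begin{equation}
\frac{\cal U}{Z_c}=1-\frac{d-1}{d}\,\frac{e^{\gamma_E\epsilon}}{\Gamma(2-\epsilon)}
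\Big[\frac{\lambda_0}{\epsilon}+\frac{X\lambda_0^2}{2\epsilon}\Big],
\label{Ubare}
\end{equation}
where $X$ is the bare one-loop coefficient of $ZFB$. Let
$\kappa=e^{\gamma_E\epsilon}\Gamma(\epsilon)\Gamma^2(1-\epsilon)/\Gamma(2-2\epsilon)$.
The coefficients of $Z$ and $F$ are
$\kappa[(3d-2)/(2d-2)+(7d-24)/8]$ and $\kappa(d-1)/4$ \cite{DOT96}. That of $B$ is the
soft-ghost limit of Eq.\,\eqref{bIntegral}, which, after renaming the loop momentum, is
\begin{equation}
\frac1{d-1}\int_t\Big[\frac{(d-1)G}{T^2K^2}-\frac{G^2}{T^3K^2}+\frac{3G\tau}{2T^3K}\Big]
=\epsilon\kappa\Big[\frac{d-1}2-\frac{d+1}{16}+\frac3{16}\Big].
\end{equation}
Adding the three,
\begin{equation}
X=\frac{35}{12\epsilon}+\frac{365}{72}
+\Big(\frac{2017}{216}-\frac{35}{24}\zeta_2\Big)\epsilon .
\end{equation}

Now substitute $\lambda_0=\bar\lambda[1-11\bar\lambda/(3\epsilon)]$, with
$\bar\lambda=3h$. The poles in Eq.\,\eqref{Ubare} are removed by
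\[
Z_c=1+\frac{3\bar\lambda}{4\epsilon}
+\Big(\frac{95}{96\epsilon}-\frac{35}{32\epsilon^2}\Big)\bar\lambda^2,
\]
which is the known two-loop constant \cite{DOT98}. The finite part is
${\cal U}_{\overline{\rm MS}}=1-\frac58\bar\lambda-\frac{273}{64}\bar\lambda^2$.
The product ${\cal U}F$ is invariant, so Eqs.\,\eqref{Known} give, in our
normalisation,
\begin{equation}
{\cal U}=1+\tfrac38\lambda+\big(\tfrac{111}{32}-\tfrac{15}{16}\zeta_3\big)\lambda^2 .
\label{Uresult}
\end{equation}

\section{Completing the two-loop result for $\Cfat(r^2)$}

Inserting Eqs.\,\eqref{Dress} into Eq.\,\eqref{Subtracted} produces three kinds of
integral.

(\emph{i}) \emph{Logarithms of $T$ and $K$}. A factor $G$ raises the dimension by two
\cite{Tarasov}: $\int_tG\,(\cdots)=\frac32\int d^6t\,(\cdots)/\pi^3$. Thus
\begin{equation}
\int_t\frac{G}{T^mK^n}=\frac32\,
\frac{\Gamma(3-m)\Gamma(3-n)\Gamma(m+n-3)}{\Gamma(m)\Gamma(n)\Gamma(6-m-n)}\,.
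\end{equation}
Using $2\tau=1+T-K$, $4\tau\nu=T^2-(K-1)^2$, and
$\int_t\omega_0T^{-\delta}=-3/(4\delta)$, and expanding in the exponents, one finds
\begin{align}
\int_t(\omega_2-\omega_0)&=\tfrac5{16},&
\int_t(\omega_2-\omega_0)\ln T&=\tfrac{13}{16},&
\int_t\omega_2\ln K&=\tfrac{23}{32},\nonumber\\
\int_t\omega_1&=\tfrac1{16},&
\int_t\omega_1\ln T&=0,&
\int_t\omega_1\ln K&=-\tfrac1{32}.
\label{Logs}
\end{align}

(\emph{ii}) \emph{The planar variable}. The sum $\Sigma=T+K$ is constant on spheres
$(t-r/2)^2=\rho$, where $\Sigma=2\rho+\frac12$. Partial fractions therefore reduce
$\omega_2/G$ to inverse powers of $T$ or $K$ alone. With $\rho_>$, $\rho_<$ the larger
and smaller of $\rho$ and $\frac14$, the six-dimensional averages of
$T^{-1},T^{-2},T^{-3}$ are
\[
\frac{3\rho_>-\rho_<}{3\rho_>^2}\,,\qquad \frac1{\rho_>^2}\,,\qquad
\frac1{\rho_>^2(\rho_>-\rho_<)}\,,
\]
and likewise for $K$. The resulting density of $\omega_2$ in $\Sigma$ is
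\begin{equation}
\varrho(\Sigma)=\frac{3}{4\Sigma(\Sigma-1)}+\frac7{12\Sigma^2}
-\frac1{48\Sigma^3}-\frac1{16\Sigma^4}
\end{equation}
for $\Sigma>1$, and $-\varrho(\Sigma)-(\Sigma+5)/3$ for $\frac12<\Sigma<1$.
Integrating against $\ln[(1+\Sigma)/2]$,
\begin{equation}
I_s:=\int_t\omega_2\ln s^2=\tfrac56-\tfrac{27}{32}\ln\tfrac43+\tfrac38\ln^22
-\tfrac34{\rm Li}_2(-\tfrac12)=1.10708\,.
\label{Is}
\end{equation}

(\emph{iii}) \emph{The ghost-gluon vertex}. Here we use the Gegenbauer method
\cite{CKT}. For $T<1$, with $U_n$ the Chebyshev polynomials of the second kind in
$\tau/|t|$, which are orthonormal on the sphere,
\begin{equation}
\frac1K=\sum_{n\geq0}|t|^nU_n,\qquad
\varphi=\sum_{n\geq0}\Big[\frac2{(n+1)^2}-\frac{\ln T}{n+1}\Big]|t|^nU_n,
\end{equation}
and $\ln K=\sum_{n\geq0}|t|^{n+2}U_n/(n+2)-\sum_{n\geq1}|t|^nU_n/n$. The region $T>1$
follows from the inversion $t\to t/T$, under which $K\to K/T$ and
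$\varphi\to T\varphi$. The complete integral converges. We may therefore restrict each
term to $\delta<T<1/\delta$ and discard powers and logarithms of $\delta$. The finite
parts are
\begin{align}
\int_t\frac{\varphi}{K}\Big\{1,\frac1T,\frac1{T^2},\frac1{T^3}\Big\}
&=\big\{3,\,6\zeta_3,\,3,\,\tfrac78\big\},\nonumber\\
\int_t\frac{\varphi}{T^3}\big\{T^2,T,1,\tau T,\tau,\tau^2,\tau^3\big\}
&=\big\{3,\,3,\,\tfrac14,\,1,\,\tfrac3{16},\,\tfrac{15}{16},\,\tfrac{17}{32}\big\},\\
\int_t\frac{\tau E}{T^3K}\big\{1,T,K\big\}
&=\big\{\tfrac1{16},\,-\tfrac14,\,-\tfrac5{16}\big\}.\nonumber
\end{align}
Write $m[Y]=6\int_t\omega_1Y$. Inversion gives $m[T\varphi]=m[\varphi]$, and
polynomial division by $K=1+T-2\tau$ gives
\begin{gather}
m[\varphi]=\tfrac34\zeta_3+\tfrac5{16},\qquad m[K\varphi]=\tfrac{15}{32},\nonumber\\
m[\psi]=\tfrac34\zeta_3-\tfrac7{16},\qquad m[T\psi]=\tfrac38,\qquad m[K\psi]=\tfrac3{16}.
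\end{gather}
Since $2\nu=T+K-1$, it follows that $m[\nu\varphi]=\frac{15}{64}$ and
$m[\nu\psi]=\frac12-\frac38\zeta_3$. Equations~\eqref{bresult}, \eqref{Logs} then yield
\begin{equation}
\int_t\omega_1\,b=\tfrac{9}{64}-\tfrac3{64}\zeta_3 .
\end{equation}

All elements of Eq.\,\eqref{Subtracted} are now known. The term $-\ell\,{\cal U}$,
the terms with $\omega_{2,0}$, and the term with $\omega_1$ are, respectively,
\begin{gather}
-1-\tfrac{23}{12}\lambda-\big(\tfrac{565}{64}-\tfrac58\zeta_3\big)\lambda^2,\nonumber\\
-\tfrac5{16}\lambda+\big(\tfrac{193}{64}-\tfrac{17}{12}I_s\big)\lambda^2,\qquad
\tfrac1{16}\lambda+\big(\tfrac14-\tfrac3{64}\zeta_3\big)\lambda^2 .
\end{gather}
Their sum is
\begin{equation}
\widehat{\cal W}-\frac{\ell}{F(0)}=-1-\tfrac{13}6\lambda
-\big(\tfrac{89}{16}-\tfrac{37}{64}\zeta_3+\tfrac{17}{12}I_s\big)\lambda^2 .
\end{equation}

The true $\Cfat$ vanishes to all orders of perturbation theory. So, by
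Eq.\,\eqref{Cinv}, the exact ${\cal W}$ would give $\gamma-1$ on the right-hand side.
Comparing with Eq.\,\eqref{ellgamma}, the one-loop terms agree, as they must. The
two-loop coefficients, $-6.436$ and $-7.083$, do not. Restoring general normalisation,
\begin{subequations}
\label{Corrected}
\begin{align}
\Cfat(r^2)&=\widehat\Cfat(r^2)+\frac{\tilde Z_1F(0)}{r^2\Delta(r^2)}
\Big[c_2\Big(\frac{3\alpha_T(r^2)}{4\pi}\Big)^2+{\cal O}(\alpha_T^3)
+\text{power corrections}\Big],\\
c_2&=\tfrac{73}{48}+\tfrac{37}{64}\zeta_3-\tfrac{17}{12}I_s=0.6474\,.
\end{align}
\end{subequations}
This includes both the omitted four-point diagram and all one-loop departures from
planar degeneracy.

\section{Operator mixing and the tail of $\Cfat(r^2)$}

We now turn to the true signal, assuming in addition that the OPE holds with
perturbative coefficient functions. Write $a=gA$. For any colour-octet vector operator
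$O$, the one-particle-irreducible vertex with one external $a$ has a transverse and a
longitudinal soft limit, which we take to be finite, as in Eq.\,\eqref{TwoLimits}.
Call their difference $f_O$. The two limits are obtained from the correlators of $O$
with the gluon field and with the Nakanishi-Lautrup field. Hence, $f_O$ is linear in
$O$, and $\Cfat$ follows by applying $f$ to the OPE of the two hard gluons.

The only operator of dimension less than three is $a_\mu$. Its vertex is
$\delta_{\mu\alpha}$, so $f_a=0$ and $\Cfat$ begins at order $1/r^2$. Ghost operators
do not appear at dimension three, because each soft ghost or antighost leg carries a
factor of its momentum in Landau gauge \cite{Taylor}. The Nakanishi-Lautrup field has
no interaction vertex. Total derivatives drop out as $q\to0$, since there are no
transverse poles. With $p=-i\partial$ and $j_\mu$ a constant traceless source, charge
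conjugation leaves five operators for SU($N$):
\begin{gather}
{\cal Q}=\tr j_\mu[a_\nu,p_\mu a_\nu],\qquad
{\cal R}=\tr j_\mu[a_\nu,[a_\nu,a_\mu]],\qquad
{\cal S}=\tr j_\mu\big(\{a_\mu,a^2\}+a_\nu a_\mu a_\nu\big),\nonumber\\
{\cal D}_+={\cal D}_1+2{\cal D}_2,\qquad {\cal D}_-={\cal D}_1-{\cal D}_2,
\end{gather}
where ${\cal D}_1=\tr(j_\mu a_\mu)\tr(a^2)$,
${\cal D}_2=\tr(j_\mu a_\nu)\tr(a_\mu a_\nu)$, and $\tr t^at^b=\frac12\delta^{ab}$.

Both the coefficient functions and the mixing follow from the propagator
$g^2{\cal K}^{-1}$ of a hard gluon in a soft transverse background. Taking $a$ in the
adjoint representation and $\Pi=p+a$, the kernel is
${\cal K}_{\mu\nu}=\Pi^2\delta_{\mu\nu}-2\Pi_\nu\Pi_\mu+\Pi_\mu\Pi_\nu$. Between
transverse projectors, at hard momentum $k$, it equals
$(k^2+2k\cdot a)\delta_{\mu\nu}+V_{\mu\nu}$, with
\begin{equation}
V_{\mu\nu}=a^2\delta_{\mu\nu}+a_\mu a_\nu-2a_\nu a_\mu+2e_{\mu\nu},\qquad
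e_{\mu\nu}=(p_\mu a_\nu)-(p_\nu a_\mu).
\end{equation}
Put $n=k/|k|$ and $x=n\cdot a$. For constant $a$,
\begin{equation}
{\cal K}^{-1}=\frac1{k^2}-\frac{2x}{|k|^3}+\frac{4x^2-V}{k^4}
+\frac{2\{x,V\}-8x^3}{|k|^5}+\ldots
\end{equation}
on the transverse space, where $V$ has Lorentz trace $2a^2+x^2$.

Gradients of $a$ have two further effects. Shifting the projectors adds
$-e_{\mu\nu}/4$ to $M_{\mu\nu}$, the angular average of the coefficient of $k^{-4}$.
Shifting the intermediate denominator adds $-24\,x\,(n\cdot p\,x)/|k|^5$ to the
Lorentz trace. Averaging over $n$, one obtains
\begin{subequations}
\begin{align}
M_{\mu\nu}&=\tfrac18\big(a^2\delta_{\mu\nu}+\{a_\mu,a_\nu\}\big)
-\tfrac34[a_\mu,a_\nu]-\tfrac54e_{\mu\nu},\label{Mdef}\\
\langle n_\mu{\cal K}^{-1}_{\nu\nu}\rangle&=-\frac{3a_\mu}{2|k|^3}
-\frac{3[a_\nu,p_\mu a_\nu]-\{a_\mu,a^2\}+5a_\nu a_\mu a_\nu}{6|k|^5}\,.\label{GluonOPE}
\end{align}
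The same expansion for a hard ghost gives
\begin{equation}
\langle n_\mu(p\cdot\Pi)^{-1}\rangle=-\frac{a_\mu}{4|k|^3}
-\frac{[a_\nu,p_\mu a_\nu]+\{a_\mu,a^2\}+a_\nu a_\mu a_\nu}{24|k|^5}\,.\label{GhostOPE}
\end{equation}
\end{subequations}

Apply $-\frac12{\rm Tr}_{\rm adj}(j_\mu\,\cdot\,)$ to Eqs.\,\eqref{GluonOPE},
\eqref{GhostOPE}, using
\[
{\rm Tr}_{\rm adj}(wxyz)=N\,\tr(wxyz+wzyx)
+2(\tr wx\,\tr yz+\tr wy\,\tr xz+\tr wz\,\tr xy).
\]
The leading coefficients become $\frac32N\,\tr j\cdot a$ and
$\frac14N\,\tr j\cdot a$. Those of $|k|^{-5}$ become, respectively,
\begin{equation}
{\cal X}=\tfrac N2{\cal Q}-\tfrac N3{\cal R}+\tfrac N6{\cal S}+\tfrac12{\cal D}_+,\qquad
{\cal Y}=\tfrac N{24}({\cal Q}+{\cal S})+\tfrac18{\cal D}_+ .
\end{equation}
Let ${\cal C}_{\rm gh}$ be the displacement of the ghost-gluon vertex, again defined as
the transverse limit minus the longitudinal one. At leading order, with operators
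renormalised at $\mu^2=r^2$,
\begin{equation}
\frac{\Cfat}{L_{sg}}=\frac{2f_{\cal X}}{3Nr^2}\,,\qquad
\frac{{\cal C}_{\rm gh}}{\tilde Z_1}=\frac{4f_{\cal Y}}{Nr^2}\,.
\label{Wilson}
\end{equation}

Consider now the scale dependence. Each field $a$ runs with
$d\ln a/d\ln\mu^2=-\frac34Ng^2/16\pi^2$. For an operator containing $n_O$ fields,
therefore,
\begin{equation}
\frac{df_O}{d\ln\mu^2}=\frac{g^2}{16\pi^2}\big[f_{\delta O}-\tfrac34N(n_O-1)f_O\big],
\label{RG}
\end{equation}
where $\delta O$ is the logarithmic part of all single contractions with the
background propagator. In ${\cal Q}$, the derivative supplies a factor $k_\mu$, so
$\delta{\cal Q}={\cal X}$. In the cubic operators, a pair $a_\mu\otimes a_\nu$ is
replaced by $(M_{\mu\nu}t^c)\otimes t^c$. The necessary colour sums are
\begin{gather*}
[x,[y,t^c]]\,Yt^c=\tfrac12\big(xy\,\tr Y-x\,\tr yY-y\,\tr xY+\tr yxY\big),\\
[x,t^c]\,Yt^c=\tfrac12\big(x\,\tr Y-\tr xY\big),\qquad
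\tr(Y'\,Mt^c)\,\tr(Yt^c)=\tfrac12\tr(Y'\,MY).
\end{gather*}
They give
\begin{align}
\delta{\cal R}&=\tfrac{15N}8{\cal Q}-N{\cal R}+\tfrac N8{\cal S}+\tfrac38{\cal D}_+,&
\delta{\cal S}&=\tfrac N8{\cal R}+\tfrac N2{\cal S}+\tfrac34{\cal D}_-,\nonumber\\
\delta{\cal D}_-&=\tfrac{15}8{\cal Q}-\tfrac32{\cal R}+\tfrac N8{\cal D}_++\tfrac N2{\cal D}_-,&
\delta{\cal D}_+&=\tfrac34{\cal R}+\tfrac N2({\cal D}_++{\cal D}_-).
\label{Mixing}
\end{align}

These results pass three checks.
\begin{enumerate}
\item[(a)] They preserve the trace identities $2{\cal S}={\cal D}_+$, valid for
$N=2,3$, and ${\cal R}=2{\cal D}_-$, valid for $N=2$.
\item[(b)] Up to total derivatives, the gluon field equation is
$2({\cal R}-{\cal Q})/g^2$ plus the ghost current, whose loop contributes $2{\cal Y}$.
It must scale inversely to $a$, \emph{i.e}.,
\[
\beta_0({\cal R}-{\cal Q})+\delta({\cal R}-{\cal Q})-\tfrac94N{\cal R}+\tfrac32N{\cal Q}+{\cal Y}
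=\tfrac34N({\cal R}-{\cal Q}).
\]
This imposes four conditions. All hold, and they return $\beta_0=11N/3$.
\item[(c)] The trace $M_{\nu\nu}=\frac34a^2$ reproduces the vertex anomalous dimension
$3N/4$ of $A^2$ \cite{A2}. Vacuum factorisation of Eq.\,\eqref{GluonOPE} reproduces the
tree-level coefficient in Ref.\,\cite[Eq.\,(14)]{DSRQ}.\footnote{The same projection of
Eq.\,\eqref{Mixing} gives $-27/68$ for the nonfactorising part of the anomalous
dimension of $A^2A_\mu$, where Ref.\,\cite{DSRQ} has $-27/136$. We have not traced this
factor of two. Our value is constrained by checks (a) and (b).}
\end{enumerate}

For SU(3), eliminate ${\cal S}$ and set
$\mathbf f=(f_{\cal Q},f_{\cal R},f_{{\cal D}_+},f_{{\cal D}_-})^{\rm T}$. Then
\begin{equation}
\frac{d\mathbf f}{d\ln\mu^2}=\frac{g^2}{16\pi^2}\,\frac38\,({\sf B}-12)\,\mathbf f,\qquad
{\sf B}=\begin{pmatrix}10&-\frac83&2&0\\15&-8&\frac32&0\\0&2&4&4\\5&-4&1&4\end{pmatrix}.
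\end{equation}
The eigenvalues of ${\sf B}$ solve
\begin{equation}
y^4-10y^3-15y^2+262y-360=0\,,
\end{equation}
\emph{viz}.\ $y_i=8.881,\ 4.618,\ 1.691,\ -5.190$. With
${\cal L}=\ln(r^2/\Lambda_{\rm QCD}^2)$, the $i$th mode scales as
${\cal L}^{3(y_i-12)/88}$, whilst $L_{sg}\propto{\cal L}^{17/44}$. The next operators
have dimension five. Hence, up to terms of order $r^{-4}$ times logarithms,
Eq.\,\eqref{Wilson} gives
\begin{subequations}
\label{Tail}
\begin{align}
\Cfat(r^2)&=\frac1{r^2}\sum_{i=1}^4\kappa_i\,{\cal L}^{\eta_i}
\big[1+{\cal O}(\ln{\cal L}/{\cal L})\big],\\
\eta_i&=\frac{3y_i-2}{88}=0.280,\quad 0.135,\quad 0.035,\quad -0.200\,.
\end{align}
\end{subequations}
Owing to asymptotic freedom, higher loops do not change the exponents.

The $\kappa_i$ are nonperturbative constants, and no mode decouples from $\Cfat$.
Indeed, $f_{\cal X}=\frac38(y_i-6)f_{\cal Q}$ on an eigenvector. Moreover,
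$f_{\cal Q}=0$ would require $y_i$ to be a root of $y^3-55y+132$, the characteristic
polynomial of the lower $3\times3$ block, and none is. So the $1/r^2$ tail is absent
only if $\mathbf f=0$.

The leading eigenvector is $\mathbf f\propto(1,\,0.952,\,0.709,\,0.390)$. The
three-gluon components of the massless correlation are thus comparable with the
two-gluon component. If $\kappa_1\neq0$, then Eq.\,\eqref{Wilson} also yields a
relation with no free parameter:
\begin{equation}
\lim_{r^2\to\infty}\frac{{\cal C}_{\rm gh}/\tilde Z_1}{\Cfat/L_{sg}}
=\frac{2f_{\cal Q}+3f_{{\cal D}_+}}{(y_1-6)f_{\cal Q}}=1.43\,.
\label{Ratio}
\end{equation}
Keeping only the two-gluon operator would give a single exponent, $7/22$, and a ratio
of $1/2$. The suppression of the ghost pole found in truncated bound-state equations
\cite{GhostBSE} therefore does not persist asymptotically, when each displacement is
measured against its own vertex. The limit is approached slowly, because
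$\eta_1-\eta_2\approx0.15$.

Quarks are easily included. They add the operator ${\cal J}=\tr j_\mu J_\mu$, with
$J^a_\mu=ig^2\sum_f\bar q_f\gamma_\mu t^aq_f$. The one-loop quark-gluon vertex adds
$-\frac34N{\cal J}$ to ${\cal X}$, and the quark loop gives
$d{\cal J}/d\ln\mu^2=(g^2/16\pi^2)[\frac23n_f({\cal R}-{\cal Q})-\beta_0{\cal J}]$.
For $n_f=3$, ${\sf B}$ acquires a fifth row, $(-\frac{16}3,\frac{16}3,0,0,-6)$, and the
entry ${\sf B}_{15}=-6$. Its characteristic polynomial becomes
$y^5-4y^4-107y^3+652y^2-868y+336$, and $\eta=(y-6)/24$. The leading exponent is then
$0.124$.

\section{Strength of the corrected lattice signal}

Equations~\eqref{Corrected}, \eqref{Tail} separate the signal from its perturbative
background. Since $c_2>0$, the procedure of Ref.\,\cite{Source} returns
$\widehat\Cfat<0$ at large momenta even if $\Cfat\equiv0$. Moreover,
$\lambda^2/Z\propto{\cal L}^{-31/22}$, whereas the true displacement falls as a power
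of $r^2$. The uncorrected result is therefore eventually all background, and the
subtraction is necessary before the tail can be studied.

Its size on the lattice domain can be bounded using published numbers alone.
Reference~\cite{Source} has $g^2/4\pi=0.27$, $\tilde Z_1=0.9333(75)$, and $F(0)=2.88$ at
the renormalisation point $4.3\,$GeV. There, $\lambda=0.056$ and the correction to
$\Cfat$ is $+0.0055$.

More generally, the uncertainty $\epsilon_i$ assigned to each point in that analysis
is at least the part due to $\tilde Z_1$, namely $0.0075\,F(0)(1-\gamma)/Z$. On the
ultraviolet side of the maximum of $Z$, one has $\gamma\leq0$. The correction
$\delta\Cfat_i$ then satisfies
\begin{equation}
\frac{\delta\Cfat_i}{\epsilon_i}\leq\frac{c_2\tilde Z_1\lambda^2}{0.0075}<1
\qquad\text{for}\quad\alpha_T\leq0.46\,.
\end{equation}
Apply the correction at every such point. At most 515 points move, so the triangle
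inequality gives
\begin{equation}
\chi^2\geq\big(\sqrt{2\,630}-\sqrt{515}\,\big)^2>817\,.
\label{chi2}
\end{equation}
For $n$ degrees of freedom and $\xi=\chi^2/n>1$, the Chernoff bound on the tail
probability is $(\xi e^{1-\xi})^{n/2}$. Here it is below $10^{-13}$. Thus, even in this
worst case, the two-loop error on that domain cannot account for the signal.

The limits of this statement should be noted. The probability inherits from
Ref.\,\cite{Source} the treatment of the 515 points as independent.
Equation~\eqref{Corrected} does not control power-suppressed truncation errors, nor the
truncation error at strong coupling. We have also not calculated the $\kappa_i$. Our
analysis is therefore not a truncation-free proof that $\Cfat\neq0$.

\section{Conclusion}

We calculated the complete two-loop error in the lattice-based extraction of the Ward
identity displacement function [Eq.\,\eqref{Corrected}]. It imitates the Schwinger
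signal in sign, but can be removed using only quantities already present in the
analysis. After its removal on the perturbative domain, the published test still
rejects $\Cfat\equiv0$ [Eq.\,\eqref{chi2}].

We also derived the ultraviolet form of the true displacement function
[Eq.\,\eqref{Tail}] and its asymptotic relation to the ghost displacement
[Eq.\,\eqref{Ratio}]. These results involve no Dyson-Schwinger truncation, so they
constrain both future lattice extractions and bound-state equations for the massless
correlation.

\begin{thebibliography}{99}
\bibitem{Schwinger} J.~Schwinger, Phys. Rev. 125 (1962) 397; 128 (1962) 2425.
\bibitem{JJ} R.~Jackiw, K.~Johnson, Phys. Rev. D 8 (1973) 2386;
E.~Eichten, F.~Feinberg, Phys. Rev. D 10 (1974) 3254.
\bibitem{Cornwall} J.\,M.~Cornwall, Phys. Rev. D 26 (1982) 1453.
\bibitem{Review} M.\,N.~Ferreira, J.~Papavassiliou, Prog. Part. Nucl. Phys. 144 (2025)
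104186, arXiv:2501.01080.
\bibitem{Fredholm} M.\,N.~Ferreira, J.~Papavassiliou, Eur. Phys. J. C 84 (2024) 835,
arXiv:2407.04392.
\bibitem{Comitini} G.~Comitini, arXiv:2603.22181; arXiv:2611.09631.
\bibitem{Smoking} A.\,C.~Aguilar, M.\,N.~Ferreira, J.~Papavassiliou, Phys. Rev. D 105
(2022) 014030, arXiv:2111.09431.
\bibitem{Source} A.\,C.~Aguilar, F.~De Soto, M.\,N.~Ferreira, J.~Papavassiliou,
F.~Pinto-G\'omez, C.\,D.~Roberts, J.~Rodr\'iguez-Quintero, Phys. Lett. B 841 (2023)
137906, arXiv:2211.12594.
\bibitem{Particles} M.\,N.~Ferreira, J.~Papavassiliou, Particles 6 (2023) 312,
arXiv:2301.02314.
\bibitem{Quark} A.\,C.~Aguilar, M.\,N.~Ferreira, D.~Iba\~nez, J.~Papavassiliou,
arXiv:2308.16297.
\bibitem{Planar} G.~Eichmann, R.~Williams, R.~Alkofer, M.~Vujinovic, Phys. Rev. D 89
(2014) 105014; F.~Pinto-G\'omez \emph{et al}., Phys. Lett. B 838 (2023) 137737;
D.\,O.\,R.~Azevedo, N.~Barrios, M.~Pel\'aez, N.~Wschebor, arXiv:2611.14896.
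\bibitem{Huber} M.\,Q.~Huber, Eur. Phys. J. C 77 (2017) 733.
\bibitem{DOT98} A.\,I.~Davydychev, P.~Osland, O.\,V.~Tarasov, Phys. Rev. D 58 (1998) 036007.
\bibitem{CR} K.\,G.~Chetyrkin, A.~R\'etey, arXiv:hep-ph/0007088.
\bibitem{Lane} K.~Lane, Phys. Rev. D 10 (1974) 2605;
H.\,D.~Politzer, Nucl. Phys. B 117 (1976) 397.
\bibitem{DSRQ} F.~De Soto, J.~Rodr\'iguez-Quintero, arXiv:hep-ph/0105063.
\bibitem{Taylor} J.\,C.~Taylor, Nucl. Phys. B 33 (1971) 436.
\bibitem{DOT96} A.\,I.~Davydychev, P.~Osland, O.\,V.~Tarasov, Phys. Rev. D 54 (1996) 4087,
arXiv:hep-ph/9605348.
\bibitem{Tarasov} O.\,V.~Tarasov, Phys. Rev. D 54 (1996) 6479.
\bibitem{CKT} K.\,G.~Chetyrkin, A.\,L.~Kataev, F.\,V.~Tkachov, Nucl. Phys. B 174 (1980) 345.
\bibitem{A2} Ph.~Boucaud \emph{et al}., Phys. Rev. D 63 (2001) 114003.
\bibitem{GhostBSE} A.\,C.~Aguilar, D.~Binosi, C.\,T.~Figueiredo, J.~Papavassiliou,
Eur. Phys. J. C 78 (2018) 181.
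\end{thebibliography}

\end{document}
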